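\documentclass{amsart}
\usepackage{amssymb,amsmath,times,enumitem,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ba}{\backslash}
\newcommand{\btu}{\bigtriangleup}

\title{Vf-safe delta-matroids have finitely many excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A delta-matroid is vf-safe if twists and loop complementations never
  take it out of the class of delta-matroids.  Bonin, Chun, and Noble
  characterized this property using $3$-minors, which allow a third
  operation besides deletion and contraction.  We characterize it
  using ordinary minors.  A delta-matroid is vf-safe if and only if it
  has no minor with at most $19$ elements whose interlace polynomial
  takes the value $\pm5$ at $-2$.  In particular, there are only
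  finitely many excluded minors.  We construct one with eight elements
  from the ternary Golay code.  We also prove the conjecture of Brijder
  and Hoogeboom that exactly five of the excluded minors are matroids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{set system} we mean a finite set $E$ together with a family
$\mathcal F$ of subsets of $E$, which are called \emph{feasible}.  The
set system $S=(E,\mathcal F)$ is \emph{proper} when some set is
feasible.  Bouchet's \emph{delta-matroids}~\cite{Bou} are the proper
set systems with the following exchange property.
\begin{quote}
  (SE) \ If $X$ and $Y$ are feasible and $u\in X\btu Y$, then
  $X\btu\{u,v\}$ is feasible for some $v\in X\btu Y$, where $v=u$ is
  allowed.
\end{quote}
We regard a matroid as the delta-matroid whose feasible sets are its
bases, and we usually write $e$ for $\{e\}$.

The \emph{twist} and the \emph{loop complementation} of $S$ at an
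element $e$ are, respectively,
\[
  S*e=(E,\{F\btu e:F\in\mathcal F\})\quad\text{and}\quad
  S+e=(E,\mathcal F\btu\{F\cup e:F\in\mathcal F,\ e\notin F\}).
\]
The second operation is due to Brijder and Hoogeboom~\cite{BH:group}.
Sequences of twists produce the \emph{twists} of $S$, and sequences of
both operations produce its \emph{twisted duals}.  A delta-matroid is
\emph{vf-safe} when each of its twisted duals satisfies (SE).  Binary
delta-matroids~\cite{BH:nullity}, the delta-matroids of ribbon
graphs~\cite{CMNR}, and quaternary matroids~\cite{BH:quat} all have this
property.  An example that lacks it is the delta-matroid $D_3$ whose
feasible sets are the proper subsets of a three-element set.

Brijder and Hoogeboom~\cite[Section~8]{BH:nullity} proved that minors of
vf-safe delta-matroids are vf-safe.  By computer they found that the
matroids $U_{2,6}$, $U_{4,6}$, $P_6$, $F_7^-$, and $(F_7^-)^*$ are
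excluded minors, and they conjectured that no other matroid is one (see
also~\cite{BH:interlace}).  For delta-matroids in general, Bonin, Chun,
and Noble~\cite{BCN} report that a computer search yields many excluded
minors and no evident pattern.  They therefore turned to $3$-minors, for
which the \emph{Penrose contraction} $S\ddagger e=(S+e)/e$ is allowed
along with deletion and contraction.  Their main theorem says that a
proper set system is a vf-safe delta-matroid exactly when none of its
$3$-minors is isomorphic to a twisted dual of $D_3$.

That theorem puts no limit on the size of an excluded minor, since it
puts none on the number of Penrose contractions that are needed to
reach the obstruction.  Indeed, the set systems
$S_n=([n],\{\emptyset,[n]\})$ with $n\geq3$ are all minor-minimal among
those that are not vf-safe delta-matroids, and they all have the twisted
dual $S_3$ of $D_3$ as a $3$-minor.

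Our main result, Theorem~\ref{thm:main}, shows that no such family
exists among delta-matroids.  Every excluded minor has at most $19$
elements, and a single evaluation of the interlace polynomial detects
all of them.  It is known that this evaluation is, up to sign, a power
of two for every vf-safe delta-matroid~\cite{BH:interlace}; this extends
results of Rosenstiehl and Read~\cite{RR} and Vertigan~\cite{Ver} on the
Tutte polynomial at $(-1,-1)$.  We prove that it is $\pm5$ for every
excluded minor.

In Section~\ref{sec:penrose} we show that Penrose contractions reduce
each excluded minor to a twist of $D_3$.  This recovers the theorem
of~\cite{BCN} for delta-matroids in a sharper form.  We also construct
an excluded minor with eight elements.  Thus the largest excluded minor
has between $8$ and $19$ elements; we have not determined the exact
number, or the complete list.  For matroids we do obtain the complete
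list: the last section proves the conjecture of Brijder and Hoogeboom.

\section{Background}

Let $S=(E,\mathcal F)$ be proper.  A \emph{loop} is an element that lies
in no feasible set, and a \emph{coloop} is one that lies in all of them.
The \emph{deletion} $S\ba e$ and the \emph{contraction} $S/e$ have
ground set $E-e$.  Unless $e$ is a coloop, the feasible sets of $S\ba e$
are those of $S$ that avoid $e$.  Unless $e$ is a loop, those of $S/e$
are the sets $F-e$ with $e\in F\in\mathcal F$.  In the two remaining
cases we put $S\ba e=S/e$.  Repeating these operations gives the
\emph{minors} of $S$.  Minors of delta-matroids are delta-matroids, and
minors of vf-safe delta-matroids are
vf-safe~\cite[Theorem~8.3]{BH:nullity}.  By an \emph{excluded minor} we
mean a delta-matroid that is not vf-safe but whose proper minors are.

For $X\subseteq E$, let $d_S(X)=\min\{|X\btu F|:F\in\mathcal F\}$.  The
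following lemma is from~\cite{BH:nullity}.

\begin{lemma}\label{lem:dist}
  Let $D$ be a delta-matroid on $E$, let $e\in E$, and let
  $X\subseteq E-e$.  If $e$ is not a coloop, then
  $d_D(X)=d_{D\ba e}(X)$.  If $e$ is not a loop, then
  $d_D(X\cup e)=d_{D/e}(X)$.
\end{lemma}

\begin{proof}
  Suppose that $e$ is not a coloop and that a feasible set $F$ contains
  $e$.  By (SE), some set $F\btu\{e,v\}$ is feasible.  It avoids $e$
  and is no further from $X$ than $F$ is.  This proves the first
  statement, and twisting at $e$ gives the second.
\end{proof}

The \emph{interlace polynomial}~\cite{BH:interlace} of a delta-matroid
$D$ on $E$ is $\sum_{X\subseteq E}y^{d_D(X)}$.  We use its value at
$y=-2$, normalized as
\[
  \beta(D)=(-1)^{|E|}\sum_{X\subseteq E}(-2)^{d_D(X)}.
\]
For a matroid $M$ with rank function $r$ we have
$d_M(X)=r(E)+|X|-2r(X)$.  Hence $\beta(M)=(-1)^{|E|}T(M;-1,-1)$, where
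$T$ is the Tutte polynomial.  Our matroid notation follows~\cite{Oxley}.

\section{Balanced functions}

We shall treat all twisted duals of a set system at once, using a
function on the set $\{0,1,\ddagger\}^E$, whose members we call
\emph{words}.  A subset of $E$ is identified with its characteristic
word, and $p$ denotes the word with every coordinate equal to
$\ddagger$.  For $e\in E$, an \emph{$e$-fibre} consists of three words
that agree outside $e$.  Distinct words in a common fibre are
\emph{neighbours}.  Fixing some coordinates gives a \emph{face}, which
we view as the set of words on the other coordinates.

An integer-valued function $\psi$ on words is \emph{balanced} if its sum
over each fibre is zero.  Every integer-valued function on subsets has a
unique balanced extension.  If the word $x$ is $1$ exactly on $X$ and
$\ddagger$ exactly on $P$, then
\begin{equation}\label{eq:ext}
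  \psi(x)=(-1)^{|P|}\sum_{Y\subseteq P}\psi(X\cup Y).
\end{equation}
The corresponding formula holds for any permutation of the three
symbols.

For balanced $\psi$, let $S(\psi)$ be the set system on $E$ in which $X$
is feasible when $\psi(X)$ is odd.  By \eqref{eq:ext}, it is proper if
$\psi$ has an odd value.  Interchanging the symbols $0$ and $1$ in
coordinate $e$ replaces $S(\psi)$ by $S(\psi)*e$, and interchanging $1$
and $\ddagger$ replaces it by $S(\psi)+e$.  Restricting $\psi$ to the
face $x_e=0$, $x_e=1$, or $x_e=\ddagger$ corresponds to deletion,
contraction, or Penrose contraction, provided that $\psi$ has an odd
value on that face.

A \emph{power of $-2$} is a number $(-2)^k$ with $k$ a non-negative
integer.  If $\psi(x)=(-2)^k$, then $x$ has \emph{level} $k$.  We call
$\psi$ \emph{pure} if all of its values are powers of $-2$.  Dividing by
the term of least level and reducing modulo $2$ shows that
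\begin{equation}\label{eq:pattern}
  \text{three powers of $-2$ with sum zero have levels $k,k,k+1$ for
    some $k$.}
\end{equation}
This is the pattern that Brijder and Hoogeboom found in the distances of
vf-safe delta-matroids~\cite{BH:nullity}, and that underlies their
correspondence with tight $3$-matroids~\cite{BH:interlace}.  It also
occurs in the theory of valuations of near polygons~\cite{DV}.

\begin{lemma}\label{lem:low}
  Let $\psi$ be balanced and pure.
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item A word with no neighbour of lower level has the least level of
    any word.
  \item If $\psi$ takes the value $1$, then each subset $X$ has level
    $d_{S(\psi)}(X)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Call a word \emph{low} if it has no neighbour of lower level.  Let $x$
  be low, of level $k$, and let $x'$ be the other word of level $k$ in
  its $e$-fibre.  We claim that $x'$ is low.  If not, then for some
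  $e'\ne e$ both other words in the $e'$-fibre of $x'$ have level $k-1$.
  One of them is a neighbour of the word of level $k+1$ in the
  $e'$-fibre of $x$, contrary to \eqref{eq:pattern}.

  Now suppose that some word $y$ has level less than $k$.  The $e$-fibre
  of $x$ has two low words of level $k$, and that of $y$ has two words
  of level less than $k$.  So we can replace $x$ and $y$ by such words
  that agree at $e$.  Doing this for each $e$ in turn gives $x=y$, which
  is absurd.  This proves (i).

  For (ii), let $X$ have positive level.  By (i) and \eqref{eq:pattern},
  there is an $e$ for which both other words in the $e$-fibre of $X$
  have lower level, and one of these is $X\btu e$.  By induction,
  $d_{S(\psi)}(X)$ is at most the level of $X$.  The reverse inequality
  holds as the levels of neighbours differ by at most one.
\end{proof}

\begin{lemma}\label{lem:dm}
  Suppose that $\psi$ is balanced, has an odd value, and is pure except
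  possibly at $p$.  Then $S(\psi)$ is a delta-matroid.  If $\psi$ is
  pure, then $S(\psi)$ is vf-safe.
\end{lemma}

\begin{proof}
  Property (SE) is trivial if $|E|\leq1$, so assume that $|E|\geq2$.
  Let $X$ and $Y$ be feasible and let $u\in X\btu Y$.  Then $X\btu u$
  has level at most one.  Consider the face through $Y$ whose free
  coordinates are those in $(X\btu Y)-u$.  It contains $X\btu u$ and
  avoids $p$.  By Lemma~\ref{lem:low}(ii), some feasible set in this
  face is within distance one of $X\btu u$, which is what (SE) requires.
  The last statement follows because permuting the symbols in a
  coordinate preserves purity.
\end{proof}

For a delta-matroid $D$, let $\phi_D$ be the balanced function with
$\phi_D(X)=(-2)^{d_D(X)}$ for $X\subseteq E$.  Thus $S(\phi_D)=D$ and
$\phi_D(p)=\beta(D)$.  By Lemma~\ref{lem:dist}, the restriction of
$\phi_D$ to the face $x_e=0$ is $\phi_{D\ba e}$, unless $e$ is a coloop,
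when it is $-2\phi_{D\ba e}$.  Likewise, its restriction to the face
$x_e=1$ is $\phi_{D/e}$, unless $e$ is a loop, when it is
$-2\phi_{D/e}$.  Therefore $\phi_D$ is pure away from $p$ if and only if
$\phi_{D\ba e}$ and $\phi_{D/e}$ are pure for every $e$.

The next lemma shows that purity can fail at $p$ alone in only one way.

\begin{lemma}\label{lem:defect}
  Let $D$ be a delta-matroid for which $\phi_D$ is pure away from $p$,
  but is not pure.  Then $|E|\geq2$, and $D$ has no loops or coloops and
  is not vf-safe.  Moreover, $D$ has a twist $D'$ such that, on every
  face through $p$ with two free coordinates, the values of $\phi_{D'}$
  are
  \begin{equation}\label{eq:grid}
    \begin{array}{c|rrr}
        & 1 & 0 & \ddagger\\ \hline
      1 & 1 & -2 & 1\\
      0 & -2 & -2 & 4\\
      \ddagger & 1 & 4 & -5
    \end{array}
  \end{equation}
\end{lemma}

\begin{proof}
  If $|E|\leq1$, then $\beta(D)$ is $1$ or $-2$, so $|E|\geq2$.  Take
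  distinct elements $e$ and $e'$.  Display the face through $p$ in which
  they are free as an array, with rows indexed by $x_e$ and columns by
  $x_{e'}$.  The two entries other than $p$ in the last column have
  levels $i$ and $j$ that differ by at least two, since otherwise
  $\phi_D(p)$ would be a power of $-2$.  Twisting at $e$ if necessary,
  we may assume that row $1$ ends with level $i$, that row $0$ ends with
  level $j$, and that $j\geq i+2$.

  By \eqref{eq:pattern}, the first two levels in row $1$ are $i-1,i-1$
  or, in some order, $i,i+1$.  Those in row $0$ are $j-1,j-1$ or, in
  some order, $j,j+1$.  In each of the first two columns the levels
  differ by at most one.  Hence $j=i+2$, row $1$ starts with $i$ and
  $i+1$ in some order, and row $0$ starts with $i+1,i+1$.  In
  particular, $\phi_D(p)=-5(-2)^i$, so $i$ does not depend on $e$.
  After the twist just described has been made at every element, each
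  such array is $(-2)^i$ times \eqref{eq:grid}.

  If $e$ were a loop or a coloop, then $i$ and $j$ would differ by one.
  So $\phi_D$ takes the value $1$ on each of the faces $x_e=0$ and
  $x_e=1$.  The arrays show that the word that is $1$ at $e$ and
  $\ddagger$ elsewhere has no neighbour of lower level in the face
  $x_e=1$.  Thus $i=0$ by Lemma~\ref{lem:low}(i).

  Finally, rename the symbols $\ddagger,0,1$ as $0,1,\ddagger$ in every
  coordinate.  By \eqref{eq:grid}, in the resulting twisted dual of $D$
  the empty set is feasible and no set of size one or two is.  Some
  feasible set contains $e$, since the original face $x_e=0$ has an odd
  value.  So (SE) fails, and $D$ is not vf-safe.
\end{proof}

The necessity in part (i) of the following theorem is, in different
language, due to Brijder and Hoogeboom~\cite{BH:interlace}.

\begin{theorem}\label{thm:five}
  Let $D$ be a delta-matroid.
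  \begin{enumerate}[label=\emph{(\roman*)}]
  \item $D$ is vf-safe if and only if $\phi_D$ is pure.
  \item $D$ is an excluded minor if and only if $\beta(D)=-5$ and
    $\phi_D$ is pure away from $p$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $\phi_D$ is pure, then $D$ is vf-safe by Lemma~\ref{lem:dm}.
  Otherwise, let $N$ be a minimal minor of $D$ with $\phi_N$ not pure.
  Lemma~\ref{lem:defect} applies to $N$, so $N$ is not vf-safe, and
  neither is $D$.  This proves (i).  It follows that $D$ is an excluded
  minor exactly when $\phi_D$ fails to be pure at $p$ and nowhere else.
  In that case $\beta(D)=-5$ by \eqref{eq:grid}.
\end{proof}

We shall produce excluded minors in the following way.

\begin{corollary}\label{cor:recog}
  Let $E\ne\emptyset$ and let $\psi$ be balanced and pure away from $p$,
  with $\psi(p)=-5$.  Suppose that, for each $e$, the value $1$ occurs
  on both of the faces $x_e=0$ and $x_e=1$.  Then $S(\psi)$ is an
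  excluded minor.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:dm}, $D=S(\psi)$ is a delta-matroid, and by
  hypothesis it has no loops or coloops.  Lemmas~\ref{lem:low}(ii)
  and~\ref{lem:dist} show that $\psi$ and $\phi_D$ agree on the subsets
  in each of these faces.  So $\psi=\phi_D$, and
  Theorem~\ref{thm:five}(ii) applies.
\end{proof}

\section{Characterizations by excluded minors}\label{sec:bound}

Until Theorem~\ref{thm:main}, let $D$ be an excluded minor with ground
set $E$.  Twists of excluded minors are excluded minors, so we may
assume that $\phi_D$ satisfies \eqref{eq:grid}.

For $A\subseteq E$, let $g(A)$ be the value of $\phi_D$ at the word that
is $1$ on $A$ and $\ddagger$ elsewhere.  Every value of $\phi_D$ is
congruent to $1$ modulo $3$, so we can define an integer $w(A)$, the
\emph{weight} of $A$, by
\[
  g(A)=\begin{cases}3w(A)+1,&\text{if $|A|$ is even,}\\
    3w(A)-2,&\text{if $|A|$ is odd.}\end{cases}
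\]
By \eqref{eq:grid}, the empty set has weight $-2$, singletons have
weight $1$, and pairs have weight $0$.  For $A\ne\emptyset$, the level
of $g(A)$ determines the weight as follows.
\[
  \begin{array}{c|rrrrrr}
    \text{level} & 0&1&2&3&4&5\\ \hline
    \text{$w(A)$, for $|A|$ even} & 0&-1&1&-3&5&-11\\
    \text{$w(A)$, for $|A|$ odd} & 1&0&2&-2&6&-10
  \end{array}
\]
By \eqref{eq:pattern}, adding an element to a nonempty set changes this
level by at most one.  We often use this fact without comment.

For $A\subsetneq B\subseteq E$, put $k=|B-A|$ and
\[
  s(A,B)=\sum_{A\subseteq X\subseteq B}w(X).
\]
By \eqref{eq:ext} with the symbols permuted, the value of $\phi_D$ at
the word that is $1$ on $A$, $0$ on $B-A$, and $\ddagger$ elsewhere is
\begin{equation}\label{eq:value}
  (-1)^k\sum_{A\subseteq X\subseteq B}g(X)
  =(-1)^k\bigl(3s(A,B)-2^{k-1}\bigr).
\end{equation}
This must be a power of $-2$.  We need only the following consequences.
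\begin{equation}\label{eq:forbid}
  \begin{array}{c|ccccc}
    k & 2&3&4&6&7\\ \hline
    \text{$s(A,B)$ is not} & -1 & -2,\ 3 & 1,\ 6 & 9 & 23,\ 31
  \end{array}
\end{equation}
Note that the sets with at most two elements contribute $|B|-2$ to
$s(\emptyset,B)$.

Each $3$-set has weight $0$ or $1$.  We call a $3$-set of weight $1$ a
\emph{line}, and a set that contains no line an \emph{arc}.  A $4$-set
of weight $1$ is \emph{special}.

\begin{lemma}\label{lem:four}
  Two lines have at most one element in common.  Every $4$-set has
  weight $0$ or $1$, and every special set is an arc.
\end{lemma}

\begin{proof}
  Let $Y$ be a $4$-set that contains $\ell$ lines.  Then
  $w(Y)\in\{-1,0,1\}$, and $w(Y)=1$ only if $\ell=0$.  For $y\in Y$, let
  $\ell_y$ be the number of these lines that contain $y$.  By
  \eqref{eq:forbid},
  \[
    s(y,Y)=1+\ell_y+w(Y)\ne3.
  \]
  If $w(Y)=-1$, then no $\ell_y$ is $3$, so $\ell\leq2$.  Some pair
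  $P\subseteq Y$ then lies in none of these lines, and $s(P,Y)=-1$,
  which is impossible.  If $w(Y)=0$, then no $\ell_y$ is $2$, so
  $\ell\in\{0,1,4\}$.  As $\ell=4$ gives $s(\emptyset,Y)=6$, we have
  $\ell\leq1$.
\end{proof}

A $5$-set is \emph{full} if all five of its $4$-subsets are special.

\begin{lemma}\label{lem:fiveset}
  Let $X$ be a $5$-set with exactly $j$ special subsets.
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item If $j=0$ and $X$ contains at most one line, then $w(X)=1$.
  \item If $1\leq j\leq4$, then $w(X)=0$ and $j\leq2$.  If, in addition,
    $X$ is an arc, then $j=2$.
  \item If $X$ is full, then $X$ is an arc and $w(X)=-2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Comparing levels shows that $w(X)\in\{0,1\}$ if $j=0$, that $w(X)=0$
  if $1\leq j\leq4$, and that $w(X)\in\{0,-2\}$ if $j=5$.  In (i), take
  $x\in X$ on no line in $X$.  Then $s(x,X)=1+w(X)$, so $w(X)\ne0$.

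  If $X-x$, $X-y$, and $X-z$ are distinct special sets, then
  $s(X-\{x,y,z\},X)=3+w(X)$, since special sets contain no lines.  So
  $w(X)\ne0$ whenever $j\geq3$.  This gives (iii) and the bound in (ii).
  Lastly, if $X$ is an arc and $X-x$ is its only special subset, then
  $s(x,X)=1$, contrary to \eqref{eq:forbid}.
\end{proof}

\begin{lemma}\label{lem:six}
  Every $6$-set that contains at most one line has a special subset.
\end{lemma}

\begin{proof}
  Let $K$ be a counterexample.  Its $5$-subsets all have weight $1$, so
  $w(K)\in\{0,-1\}$.  For each $3$-subset $R$ of $K$, we have
  $s(R,K)=w(R)+3+w(K)\ne3$.  Taking $R$ with $w(R)=0$ gives $w(K)=-1$,
  and it then follows that $K$ contains no line.  Now
  $s(\emptyset,K)=4+6-1=9$, contrary to \eqref{eq:forbid}.
\end{proof}

We deal with full sets first.

\begin{lemma}\label{lem:full}
  If some $5$-set is full, then $|E|\leq16$.
\end{lemma}

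\begin{proof}
  We first show that if a $6$-element arc $K$ contains a full set, then
  all of its $4$-subsets are special.  Form a graph on $K$ in which $x$
  and $y$ are adjacent when $K-\{x,y\}$ is special.  The degree of $x$
  is the number of special subsets of $K-x$, so it is $0$, $2$, or $5$.
  Some vertex has degree $5$, so none has degree $0$.  The number of
  vertices of degree $5$ is even, and if it is at least four then the
  graph is complete.  Suppose that $z$ and $z'$ are the only two.  The
  other four vertices are then pairwise non-adjacent.  The $5$-subsets
  of $K$ have levels $1$ and $3$, both of which occur, so $w(K)=1$.
  Hence $s(\{z,z'\},K)=1$, which is impossible.

  Next we show that no $7$-element arc $L$ contains a full set.  If one
  does, then repeated use of the first paragraph shows that all
  $5$-subsets of $L$ are full.  A $6$-subset $K$ of $L$ has weight $1$
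  or $5$.  For a $3$-subset $R$ of $K$ we have $s(R,K)=3-6+w(K)\ne-2$,
  so $w(K)=5$.  Thus $w(L)\in\{-2,-10\}$, and
  \[
    s(\emptyset,L)=5+35-2\cdot21+5\cdot7+w(L)\in\{31,23\},
  \]
  contrary to \eqref{eq:forbid}.

  Now let $U$ be full.  At most $\binom52$ elements form a line with two
  elements of $U$, so it suffices to show that $U\cup z$ is an arc for
  at most one $z\notin U$.  Suppose that $z$ and $z'$ are two such
  elements.  As $U\cup\{z,z'\}$ is not an arc, it contains a line
  $\{u,z,z'\}$, and this is its only line.  By the first paragraph, all
  $4$-subsets of the arcs $U\cup z$ and $U\cup z'$ are special, and
  hence so are all those of the arc $(U-u)\cup\{z,z'\}$.  For distinct
  $x,y\in U-u$, the set $\{u,z,z',x,y\}$ therefore has three special
  subsets.  It also contains a line, contrary to
  Lemma~\ref{lem:fiveset}.
\end{proof}

For the next two lemmas, assume that there are no full sets.  For a
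$3$-set $T$, let $N(T)$ be the set of elements $x\notin T$ for which
$T\cup x$ is special.  Let $x$ and $y$ be distinct elements of $N(T)$.
By Lemma~\ref{lem:fiveset},
\begin{equation}\label{eq:pair}
  \text{$T\cup\{x,y\}$ has weight $0$, and its only special subsets are
    $T\cup x$ and $T\cup y$.}
\end{equation}
Any line in $T\cup\{x,y\}$ has the form $\{t,x,y\}$ with $t\in T$.  Let
$G_T$ be the graph on $N(T)$ in which $x$ and $y$ are adjacent when
there is no such line.  By Lemma~\ref{lem:four}, each vertex of $G_T$ is
non-adjacent to at most three others.

\begin{lemma}\label{lem:triple}
  Suppose that there are no full sets, and let $R$ be a $3$-subset of
  $N(T)$.
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item $R$ is not a line.
  \item If $R$ spans three edges of $G_T$, then $R\cup t$ is special for
    every $t\in T$.
  \item If $R$ spans exactly two edges of $G_T$, then for every $t\in T$
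    the set $R\cup t$ is not special and $R\cup(T-t)$ has weight $1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $K=T\cup R$ and let $T_0$ be the set of those $t\in T$ for which
  $R\cup t$ is special.  By \eqref{eq:pair}, the special subsets of $K$
  are the three sets $T\cup x$ with $x\in R$ and the sets $R\cup t$ with
  $t\in T_0$.  Also $w(K)\in\{-1,0,1\}$ and $s(T,K)=3+w(K)$, so
  $w(K)=\pm1$.

  Suppose that $T_0=\emptyset$ and that $K$ contains $\ell\leq1$ lines.
  Then $w(K-t)=1$ for each $t\in T$, so $w(K)=-1$.  We get
  $s(\emptyset,K)=4+\ell+3+3-1=9+\ell$ and $s(R,K)=w(R)+2$.  So in this
  situation $\ell=1$ and $R$ is not a line.

  If $R$ were a line, then it would be the only line in $K$ and $T_0$
  would be empty.  We have just ruled this out, so (i) holds.  In (ii),
  $K$ is an arc, so the same argument gives $T_0\ne\emptyset$.  For each
  $t\in T$ the arc $K-t$ has $|T_0-t|$ special subsets, so $|T_0-t|$ is
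  $0$ or $2$.  This forces $T_0=T$.

  In (iii), $K$ contains a unique line, which meets $T$ in one element
  $t_1$.  Then $t_1\notin T_0$ and $K-t_1$ is an arc, so $|T_0|$ is $0$
  or $2$.  If $|T_0|=2$, then all $5$-subsets of $K$ have weight $0$.
  Thus $s(R,K)=2+w(K)$, which forces $w(K)=-1$, and so
  $s(\emptyset,K)=4+1+5-1=9$.  This is impossible.  Hence
  $T_0=\emptyset$, and Lemma~\ref{lem:fiveset}(i) completes the proof.
\end{proof}

\begin{lemma}\label{lem:cycle}
  If there are no full sets, then $G_T$ has no cycle of length four.
\end{lemma}

\begin{proof}
  Let $X$ be the vertex set of such a cycle.  There are at most two
  non-adjacent pairs in $X$, and they are disjoint.  By
  Lemma~\ref{lem:triple}(i), the lines in $T\cup X$ correspond to these
  pairs.  If there are none, then for $t\in T$ the set $X\cup t$ has at
  least four special subsets by Lemma~\ref{lem:triple}(ii).  So it is
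  full, a contradiction.

  Suppose that $X=\{x,y,u,v\}$ and that $\{t_1,x,y\}$ is the only line.
  Take $t_2\in T-t_1$ and let $K=X\cup\{t_1,t_2\}$.  For $i=1,2$, the
  sets $\{t_i,x,u,v\}$ and $\{t_i,y,u,v\}$ are special, so
  $w(X\cup t_i)=0$ and $X$ is not special.  By
  Lemma~\ref{lem:triple}(iii), $w(K-u)=w(K-v)=1$, so $w(K)\in\{0,-1\}$.
  As $s(\{t_1,x,y\},K)=3+w(K)$, we have $w(K)=-1$.  But then
  $s(X,K)=-1$, contrary to \eqref{eq:forbid}.

  Lastly, suppose that there are two lines.  Choose $t_2\in T$ on
  neither of them, and $t_1\in T-t_2$ on at most one.  By
  Lemma~\ref{lem:six}, the set $X\cup\{t_1,t_2\}$ has a special subset.
  By \eqref{eq:pair} and Lemma~\ref{lem:triple}(iii), the only candidate
  is $X$.  So the arc $X\cup t_2$ has exactly one special subset,
  contrary to Lemma~\ref{lem:fiveset}(ii).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
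  Every excluded minor for the class of vf-safe delta-matroids has at
  most $19$ elements.  For a delta-matroid $D$, the following statements
  are equivalent:
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item $D$ is vf-safe;
  \item $\beta(N)$ is a power of $-2$ for every minor $N$ of $D$;
  \item no minor $N$ of $D$ with at most $19$ elements has
    $\beta(N)=-5$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The equivalence follows from the first assertion and
  Theorem~\ref{thm:five}.  So consider an excluded minor on $E$, with
  the notation above.  By Lemma~\ref{lem:full}, we may assume that there
  are no full sets.  If there are no special sets, then a maximal arc
  has at most five elements by Lemma~\ref{lem:six}.  Every other element
  forms a line with two of these, so $|E|\leq5+\binom52=15$.  Hence we
  may assume that the number $m$ of special sets is positive.

  Let $T$ be a $3$-set and let $n=|N(T)|$.  By Lemma~\ref{lem:cycle}, no
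  two vertices of $G_T$ have two common neighbours, so
  $\sum_x\binom{\deg x}{2}\leq\binom n2$.  All degrees are at least
  $n-4$.  The inequality therefore fails for $n\geq8$, and for $n=7$ it
  would make $G_T$ a cubic graph on seven vertices.  Thus $n\leq6$.  A
  graph with no $4$-cycle on four, five, or six vertices has at most
  four, six, or seven edges, respectively~\cite{CFS}.  So in all cases
  $G_T$ has at most $6n/5$ edges.

  Count the pairs $(Y,z)$ in which $Y$ is special, $z\notin Y$, and
  $Y\cup z$ is an arc.  For a given $Y$, at most $\binom42$ elements
  form a line with two elements of $Y$, so there are at least
  $m(|E|-10)$ pairs.  On the other hand, for each pair the arc
  $Y\cup z$ has exactly two special subsets, say $T\cup y=Y$ and
  $T\cup z$, and $yz$ is an edge of $G_T$.  Each edge of each graph
  $G_T$ arises from two pairs.  Therefore
  \[
    m(|E|-10)\leq 2\sum_T|E(G_T)|\leq\frac{12}{5}\sum_T|N(T)|
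    =\frac{48}{5}\,m,
  \]
  and so $|E|\leq19$.
\end{proof}

Among all set systems, the infinite family from Section~\ref{sec:intro}
is essentially the only one.

\begin{corollary}
  Let $S$ be a proper set system that is minor-minimal subject to not
  being a vf-safe delta-matroid.  Then either $S$ has at most $19$
  elements, or $S$ is isomorphic to a twist of some $S_n$.
\end{corollary}

\begin{proof}
  If $S$ is a delta-matroid, apply Theorem~\ref{thm:main}.  Otherwise
  $S$ is minor-minimal subject to not being a delta-matroid.
  By~\cite[Theorem~5.1]{BCN1}, such a set system is isomorphic to a
  twist of some $S_n$ or has at most four elements.
\end{proof}

\section{Excluded minors and $3$-minors}\label{sec:penrose}

We now explain how the many excluded minors collapse to the single
obstruction of~\cite{BCN}.

\begin{theorem}\label{thm:penrose}
  Let $D$ be an excluded minor on $E$.
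  \begin{enumerate}[label=\emph{(\roman*)}]
  \item If $|E|\geq5$, then $D\ddagger e$ is an excluded minor for every
    $e\in E$.
  \item Some sequence of Penrose contractions takes $D$ to a twist of
    $D_3$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Twisting $D$ only twists its Penrose contractions, so we may use the
  notation of Section~\ref{sec:bound}.  Let $T$ be a $3$-set that is not
  a line, and consider the face in which the coordinates outside $T$ are
  $\ddagger$.  By \eqref{eq:value}, on this face $\phi_D$ is $1$ at each
  proper subset of $T$, while its value at $T$ is $g(T)=-2$.  So the
  Penrose contraction of all elements of $E-T$ gives $D_3$.

  Such a set $T$ exists.  For $|E|\geq4$ this follows from
  Lemma~\ref{lem:four}.  If $|E|=2$ or $E$ is a line, then
  \eqref{eq:value} shows that $E$ is the only feasible set, whereas $D$
  has no coloops.  This proves (ii).

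  If $|E|\geq5$, then each element of $E-e$ lies in a $3$-subset of
  $E-e$ that is not a line.  By the first paragraph, the restriction of
  $\phi_D$ to the face $x_e=\ddagger$ satisfies the hypotheses of
  Corollary~\ref{cor:recog}.  This proves (i).
\end{proof}

Thus, from a delta-matroid that is not vf-safe, one can always reach a
twist of $D_3$ by deletions and contractions followed by at most $16$
Penrose contractions.

The matroids listed in Section~\ref{sec:intro} have at most seven
elements.  To find a larger excluded minor we use the extended ternary
Golay code.  The property of its distance function in the first
paragraph of the next proof goes back to the near hexagon of Shult and
Yanushka~\cite{SY}.  The subsequent modification is modelled on the
relaxation of a circuit-hyperplane.

\begin{theorem}\label{thm:golay}
  There is an excluded minor with eight elements.
\end{theorem}

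\begin{proof}
  Let $C$ be the extended ternary Golay code, with coordinate set
  $\Omega$ of size $12$.  We use these standard facts~\cite{MS}: $C$ is
  self-dual, has minimum weight $6$, and contains a vector of weight
  $12$; and deleting any coordinate gives a perfect code of radius $2$.
  Write $1_A$ for the characteristic vector of $A\subseteq\Omega$.  By
  scaling coordinates, we may assume that $1_\Omega\in C$.  Let
  $\rho(v)$ be the Hamming distance from a vector $v$ to $C$.  Given
  three vectors that agree outside one coordinate, some $c\in C$ differs
  from them in $j\leq2$ of the other coordinates.  Their distances from
  $c$ are $j$, $j+1$, and $j+1$.  As the minimum weight is $6$, these
  are also their distances from $C$.  So $\rho\leq3$, and the values of
  $(-2)^{3-\rho}$ on the three vectors have sum zero.

  Call a $6$-set $K$ a \emph{block} if $1_K\in C$.  Complements of
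  blocks are blocks, and self-duality implies that distinct blocks meet
  in zero or three elements.  No $9$-set has its characteristic vector
  in $C$, as $C$ would then have a vector of weight $3$.  Hence a
  $3$-set lies in at most two blocks, since the vectors of three such
  blocks would sum to the characteristic vector of its complement.  It
  follows that some $4$-set lies in no block.  Its complement $E$ has
  eight elements and contains no block.

  We claim that, for nonempty $A\subseteq E$,
  \begin{equation}\label{eq:rho}
    \rho(1_A)\in\{2,3\}\text{ if $|A|$ is even,}\qquad
    \rho(1_A)\in\{1,3\}\text{ if $|A|$ is odd.}
  \end{equation}
  Suppose that $c\in C$ is within distance two of $1_A$.  As $c$ is
  orthogonal to itself and to $1_\Omega$, its number of entries $-1$ is
  a multiple of three, and so is zero.  Since $|A|\leq8$, we have
  $c\ne1_\Omega$.  Thus $c=1_K$, where $K$ is empty or a block.  Then
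  $\rho(1_A)=|A\btu K|$ is nonzero and has the parity of $|A|$, which
  proves the claim.

  For a word $x$ on $E$, let $\hat x$ be the vector with entries $0$,
  $1$, and $-1$ where $x$ has $\ddagger$, $1$, and $0$, respectively,
  and with entries $0$ outside $E$.  Let $\delta(x)=(-1)^{|A|}$ if
  $\hat x=1_A$ for some $A$, and let $\delta(x)=0$ otherwise.  Then
  $\delta$ is balanced, and hence so is
  \[
    \psi(x)=(-2)^{3-\rho(\hat x)}+3\delta(x).
  \]
  We have $\psi(p)=-8+3=-5$.  If $\hat x=1_A$ with $A\ne\emptyset$, then
  \eqref{eq:rho} gives $\psi(x)\in\{1,4\}$ for even $|A|$, and
  $\psi(x)\in\{1,-2\}$ for odd $|A|$.  So $\psi$ is pure away from $p$.
  Finally, $\psi(x)=1$ whenever $\hat x$ has weight three and has an
  entry $-1$.  Every face $x_e=0$ or $x_e=1$ contains such a word, so
  Corollary~\ref{cor:recog} applies.
\end{proof}

\section{Vf-safe matroids}

Brijder and Hoogeboom~\cite{BH:nullity} supported their conjecture with
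computer checks of the matroids on at most nine elements and of the
ternary matroid $S(5,6,12)$.  The significance of the latter comes from
the following strengthening, by Geelen, Oxley, Vertigan, and
Whittle~\cite{GOVW}, of the excluded-minor theorem for quaternary
matroids~\cite{GGK}.  Here $P_8''$ is obtained from $S(5,6,12)$ by
deleting two elements, contracting two elements, and relaxing two
disjoint circuit-hyperplanes.

\begin{theorem}\label{thm:govw}
  Let $M$ be a $3$-connected matroid that is not quaternary and has no
  minor isomorphic to $U_{2,6}$, $U_{4,6}$, $P_6$, $F_7^-$, or
  $(F_7^-)^*$.  Then $M$ is isomorphic to $P_8''$ or to a minor of
  $S(5,6,12)$ whose rank and corank are at least four.
\end{theorem}

Theorem~\ref{thm:five} lets us handle $2$-sums, and replaces the computer
checks by a short calculation.  Put $\tau(M)=T(M;-1,-1)$.  The identity
in the next proof is a case of Brylawski's formula for the Tutte
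polynomial of a $2$-sum~\cite{Bry}.

\begin{lemma}\label{lem:3conn}
  If a matroid $M$ is an excluded minor, then $M$ is $3$-connected.
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:five}, $|\tau(M)|=5$, while $|\tau(N)|$ is a power
  of two for each proper minor $N$.  As $\tau$ is multiplicative over
  direct sums, $M$ is connected.  If $M$ is not $3$-connected, then it
  is the $2$-sum, with basepoint $e$, of matroids $M_1$ and $M_2$ that
  are isomorphic to proper minors of $M$~\cite[Section~8.3]{Oxley}.

  Let $X_i\subseteq E(M_i)-e$, and let $(X_i,a)$ be the word that
  extends $X_i$ by the symbol $a$ at $e$.  The values of $\phi_{M_i}$ at
  $(X_i,0)$, $(X_i,1)$, and $(X_i,\ddagger)$ are $(-2)^{d_{M_i}(X_i)}$
  times $(1,-2,1)$ if $X_i$ spans $e$, and the same factor times
  $(1,-\frac12,-\frac12)$ if not.  By the rank formula for $2$-sums,
  $d_M(X_1\cup X_2)$ is $d_{M_1}(X_1)+d_{M_2}(X_2)+1$ if both sets span
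  $e$, and is $d_{M_1}(X_1)+d_{M_2}(X_2)-1$ otherwise.  In every case,
  \[
    -3\,\phi_M(X_1\cup X_2)=\sum_{a\in\{0,1,\ddagger\}}
    \phi_{M_1}(X_1,a)\,\phi_{M_2}(X_2,a).
  \]
  Sum over $X_1$ and $X_2$, using \eqref{eq:ext}.  Up to sign,
  $3\tau(M)$ is then the inner product of the values of $\phi_{M_1}$ and
  $\phi_{M_2}$ on their $e$-fibres through $p$.  Both functions are
  pure, so each triple of values is a power of $-2$ times a permutation
  of $(1,1,-2)$.  Two such permutations have inner product $6$ or $-3$.
  Hence $|\tau(M)|$ is a power of two, a contradiction.
\end{proof}

\begin{theorem}\label{thm:matroid}
  For a matroid $M$, the following statements are equivalent:
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item $M$ is vf-safe;
  \item no minor $N$ of $M$ has $T(N;-1,-1)=\pm5$;
  \item no minor of $M$ is isomorphic to $U_{2,6}$, $U_{4,6}$, $P_6$,
    $F_7^-$, or $(F_7^-)^*$.
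  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $N$ be a sparse paving matroid of rank $r$ on $n$ elements, with
  $h$ circuit-hyperplanes.  Then $d_N(X)=\bigl||X|-r\bigr|$, except that
  $d_N(X)=2$ when $X$ is a circuit-hyperplane.  Hence
  \[
    \tau(N)=t(r,n)+3h,\qquad\text{where}\quad
    t(r,n)=\sum_{k=0}^n\binom nk(-2)^{|k-r|}.
  \]
  Table~\ref{tab:values} applies this formula to the matroids that we
  need.  In it, $M_{i,j}$ denotes a minor of $S(5,6,12)$ obtained by
  contracting $i$ elements and deleting $j$ others.  Its
  circuit-hyperplanes come from the blocks of the Steiner system that
  contain the former elements and avoid the latter.  Their number
  follows by inclusion--exclusion, since a set of size $0$, $1$, $2$,
  $3$, or $4$ lies in $132$, $66$, $30$, $12$, or $4$ blocks,
  respectively.  Interchanging $i$ and $j$ changes neither $h$ nor
  $t(r,n)$.

  \begin{table}[ht]
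    \[
      \begin{array}{c|rrr|r|rrrrrr}
        N & U_{2,6} & P_6 & F_7^- & P_8'' & M_{2,2} & M_{2,1} & M_{2,0}
          & M_{1,1} & M_{1,0} & M_{0,0}\\ \hline
        r & 2&3&3&4&4&4&4&5&5&6\\
        n & 6&6&7&8&8&9&10&10&11&12\\
        t(r,n) & -5&-8&-13&-26&-26&-46&-74&-92&-166&-332\\
        h & 0&1&6&8&10&18&30&36&66&132\\ \hline
        \tau(N) & -5&-5&5&-2&4&8&16&16&32&64
      \end{array}
    \]
    \caption{Values of the Tutte polynomial at $(-1,-1)$.}
    \label{tab:values}
  \end{table}

  Theorem~\ref{thm:main} shows that (i) implies (ii).  As
  $\tau(N^*)=\tau(N)$, the first three columns of the table show that
  (ii) implies (iii).  Suppose that (iii) holds and (i) fails.  Then
  some minor $N$ of $M$ is an excluded minor.  It is $3$-connected by
  Lemma~\ref{lem:3conn}, and it is not quaternary since quaternary
  matroids are vf-safe~\cite{BH:quat}.  By Theorem~\ref{thm:govw}, $N$
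  is isomorphic to $P_8''$ or to some $M_{i,j}$ with $i,j\leq2$.  The
  table now gives $|\tau(N)|\ne5$, contrary to Theorem~\ref{thm:five}.
\end{proof}

\end{document}
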